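\documentclass[10pt]{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[A short proof of stability for the Shakhov model]{A short proof of stability for the Shakhov model near a global Maxwellian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Shakhov model is a variant of the BGK model in which the Prandtl number $Pr$ is a free parameter. We give a short proof of the theorem of Bae and Yun on its solutions near a global Maxwellian, with two necessary corrections. A quadratic form built from the free transport flow gives coercivity for all $Pr\geq0$ at once. One contraction argument then gives global existence, exponential convergence and uniform $L^2$ stability. We show by counterexamples that the corrections cannot be avoided: non-negativity fails for every $Pr\neq1$, and for $Pr=0$ the limit can be a non-Maxwellian steady state even when the initial third moment vanishes. Each assertion of the original theorem is proved for every Prandtl number for which it is true.
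\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Shakhov model}
The BGK model \cite{BGK} replaces Boltzmann's collision integral by relaxation to a local Maxwellian, and this forces the Prandtl number to be one. Shakhov \cite{Shakhov} removed the restriction by adding a term proportional to the heat flux. His equation for the distribution function $F(x,v,t)$ on $\T^3\times\R^3\times[0,\infty)$ is
\begin{align}\label{Shakhov}
\partial_tF+v\cdot\nabla_xF=\nu\,(\cS_{Pr}(F)-F),\qquad F(x,v,0)=F_0(x,v).
\end{align}
The density, bulk velocity, stress tensor, temperature and heat flux are given by
\begin{gather*}
\rho=\int_{\R^3}F\,dv,\qquad \rho U=\int_{\R^3}Fv\,dv,\qquad \rho\Theta=\int_{\R^3}F\,(v-U)\otimes(v-U)\,dv,\\
3T=\operatorname{tr}\Theta,\qquad q=\int_{\R^3}F\,(v-U)|v-U|^2dv.
\end{gather*}
They determine the local Maxwellian and the Shakhov operator:
\begin{align}\label{operator}
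\begin{split}
\cM(F)&=\frac{\rho}{(2\pi T)^{3/2}}\exp\left(-\frac{|v-U|^2}{2T}\right),\\
\cS_{Pr}(F)&=\cM(F)\left[1+(1-Pr)\frac{q\cdot(v-U)}{10\rho T^2}\left(\frac{|v-U|^2}{T}-5\right)\right].
\end{split}
\end{align}
The collision frequency is $\nu=\rho^\eta T^w/\tau_0$, where $\tau_0>0$, $\eta\geq0$ and $w\in\R$. We allow the torus to have any period $\ell$. After rescaling $x$ and $t$, we may therefore take $\tau_0=1$.

\subsection{Main results}
Let $m=(2\pi)^{-3/2}e^{-|v|^2/2}$, and write $F=m+\sqrt m f$ and $F_0=m+\sqrt mf_0$. We use the energy functional of Bae and Yun \cite{BY}:
\begin{align*}
\cE(f)(t)=\sum_{|\alpha|+|\beta|\leq N}\left(\frac12\|\partial^\alpha_\beta f(t)\|_{L^2_{x,v}}^2+\int_0^t\|\partial^\alpha_\beta f(s)\|_{L^2_{x,v}}^2ds\right),\qquad \partial^\alpha_\beta=\partial_{t,x}^\alpha\partial_v^\beta.
\end{align*}
Its value at $t=0$ is denoted by $\cE(f_0)$. The initial time derivatives $f^{(j)}=\partial_t^jf(0)$ occurring in it are computed recursively from $f_0$ by formally differentiating the equation. A \emph{classical solution} is a function $f\in C^1(\T^3\times[0,\infty);L^2_v)$ with $\rho,T>0$ such that \eqref{Shakhov} holds for every $(x,t)$ and almost every $v$.

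The data are normalized by
\begin{align}\label{moments}
\int_{\T^3\times\R^3}(F_0-m)\,(1,v,|v|^2)\,dvdx=0.
\end{align}
For $Pr=0$, the following condition is also imposed in \cite{BY}:
\begin{align}\label{third}
\int_{\T^3\times\R^3}F_0\,v|v|^2\,dvdx=0.
\end{align}
We use it only to improve the bound on the limit.

\begin{theorem}\label{main}
Let $N\geq3$ and $Pr\geq0$. There are constants $M,C,c,\delta>0$ with the following property. If $F_0\geq0$ satisfies \eqref{moments} and $\cE(f_0)\leq M$, then \eqref{Shakhov} has a unique global classical solution $f$, and $\partial_t^jf\in C([0,\infty);H^{N-j}_{x,v})$ for $j\leq N$. As $t\to\infty$, it converges to a steady state
\[
f_\infty=\tfrac1{10}\,q_\infty\cdot v\,(|v|^2-5)\sqrt m,\qquad q_\infty\in\R^3.
\]
If $Pr>0$, then $f_\infty=0$. If $Pr=0$, then $|q_\infty|\leq C\sqrt{\cE(f_0)}$, and $|q_\infty|\leq C\cE(f_0)$ under \eqref{third}. Moreover:
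\begin{enumerate}
\item The total mass, momentum and energy are conserved. We have $F\geq0$ and $\cS_{Pr}(F)\geq0$ in the region
\begin{align}\label{region}
|1-Pr|\sqrt{\cE(f_0)}\,(1+|v|)^3\leq c,
\end{align}
which is the whole phase space when $Pr=1$.
\item The energy stays bounded:
\[
\sup_{t\geq0}\cE(f-f_\infty)(t)\leq C\cE(f_0).
\]
\item The convergence is exponential:
\[
\sum_{|\alpha|+|\beta|\leq N}\|\partial^\alpha_\beta(f(t)-f_\infty)\|_{L^2_{x,v}}\leq C\sqrt{\cE(f_0)}\,e^{-\delta t}.
\]
\item Any two such solutions satisfy
\[
\sup_{t\geq0}\|f(t)-\bar f(t)\|_{L^2_{x,v}}\leq C\|f_0-\bar f_0\|_{L^2_{x,v}}.
\]
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{BY} claims more in two respects. It asserts non-negativity without the restriction \eqref{region}. For $Pr=0$, it asserts (2) and (3) with $f_\infty=0$ under \eqref{third}. We do not prove these claims, because both are false.

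\begin{theorem}\label{counter}
Let $N\geq3$ and $Pr\geq0$. In each of the following cases there are data $f_0\in C_c^\infty(\T^3\times\R^3)$ satisfying $F_0\geq0$, \eqref{moments} and \eqref{third}, with $\cE(f_0)$ arbitrarily small, whose solution has the stated property.
\begin{enumerate}
\item If $Pr\neq1$, then $\cS_{Pr}(F)$ and $F$ are each negative on a non-empty open set.
\item If $Pr=0$, then $f_\infty\neq0$. Hence $f(t)$ does not tend to zero, and $\cE(f)(t)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The two theorems decide every assertion of \cite[Theorem 1.1]{BY} in its original form. Existence, uniqueness, the conservation laws and $L^2$ stability hold for all $Pr\geq0$. The energy bound and the decay to zero hold exactly when $Pr>0$. Non-negativity holds exactly when $Pr=1$.
\end{remark}

\begin{remark}
Our references to \cite{BY} are to its arXiv version, where the two claims arise as follows. In the lower bound for $\cS_{Pr}$ in Section 3.3, the Gaussian factor is used to bound the cubic correction, although it multiplies the whole bracket in \eqref{operator}. In the final inequality (6.1), the right-hand side $\cE^2(t)$ contains a time integral and does not tend to zero, so that inequality does not imply decay.
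\end{remark}

\subsection{Novelties $\&$ difficulties}
The linearized relaxation operator does not damp the macroscopic part of $f$. In \cite{BY} this part is estimated through a system of $13$ moment equations when $Pr>0$, and of $19$ when $Pr=0$. We use no moment system. Let $W(s)u=u(x-sv,v)$ be the free flow, and let $P$ be the projection onto the velocity moments of order at most three. On functions with zero spatial mean, the form
\[
B(u,u)=\int_0^\infty\|PW(s)u\|_{L^2_{x,v}}^2\,ds
\]
is bounded, by Plancherel's theorem in one variable. Its derivative along the free flow is $-\|Pu\|^2_{L^2_{x,v}}$, which is exactly the missing dissipation. Adding a small multiple of $B$ to the $L^2$ inner product therefore gives coercivity. The dimension of the kernel is irrelevant to this argument, so $Pr=0$ needs no separate treatment.

The nonlinear term is built from smooth functions of finitely many moments, and it vanishes on a linear space $\cN$ of steady states. These two facts replace the computation of Jacobians and Hessians and the separate estimates of the macroscopic fields. They let us construct the solution directly on $[0,\infty)$, as an element of $\cN$ plus an exponentially decaying function. We need no local existence theory, continuation argument or hierarchy of energy estimates, and the contraction estimate is also the stability estimate.

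\subsection{Brief history}
We recall the closest results and the sources of the ideas used here.\newline
\noindent(1) BGK and Shakhov models: Yun \cite{Yun} treated the BGK model near equilibrium by Guo's energy method \cite{Guo}, and \cite{BY} carries this approach over to \eqref{Shakhov}. The form of the linearized operator, its larger kernel at $Pr=0$, and the balance law for the third moment are from \cite{BY}; we derive them again below. Kogelbauer and Karlin \cite{KK} described the spectrum of the linearized Shakhov model. That $\cS_{Pr}(F)$ need not be positive is well known in the numerical literature; see for example \cite{Pfeiffer}.\newline
\noindent(2) Modified norms: The use of an equivalent $L^2$ norm to prove decay follows H\'erau \cite{Herau} and Dolbeault, Mouhot and Schmeiser \cite{DMS}. For the BGK model with all five conservation laws, Achleitner, Arnold and Carlen \cite{AAC} constructed such a norm from matrices in a Fourier--Hermite basis, and deduced nonlinear stability. Norms defined by integration along a semigroup, and the transfer of decay between spaces by Duhamel's formula, appear in \cite{GMM}.\newline
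\noindent(3) Free transport: Lemma \ref{averaging} is a classical estimate. It is a smoothness estimate in the sense of Kato \cite{Kato}, to whom the link between such estimates and positive commutators is also due, and it is close to velocity averaging \cite{GLPS}. Deducing damping from a property of the undamped flow is the principle of Haraux \cite{Haraux}. For kinetic versions see \cite{HL,DHHM}, and the recent mode-by-mode estimates of Lee \cite{Lee} for the Boltzmann and BGK equations. Proposition \ref{coercivity} combines Kato's form with the method in (2).\newline
\noindent(4) Fixed point: Passing from linear decay to global solutions by contraction goes back to Ukai \cite{Ukai}. Contracting in a low norm on a ball of a high norm is standard for hyperbolic systems \cite{Majda}.

\subsection{Notations}
\begin{itemize}
\item Constants may depend on $N$, $Pr$, $\eta$, $w$ and $\ell$.
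\item $|\cdot|_v$ is the norm of $L^2_v$. The norm and inner product of $L^2=L^2_{x,v}$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.
\item $H^\sigma=H^\sigma(\T^3\times\R^3)$ for integers $\sigma\geq0$. The norm that includes time derivatives is $\|f(t)\|_\sigma=\sum_{|\alpha|+|\beta|\leq\sigma}\|\partial^\alpha_\beta f(t)\|$.
\item $L^2_0$ is the space of $u\in L^2$ with $\int_{\T^3}u\,dx=0$ for almost every $v$.
\item $\cH$ is the space of $u\in L^2$ orthogonal to $\sqrt m$, $v\sqrt m$ and $|v|^2\sqrt m$. Thus \eqref{moments} means $f_0\in\cH$.
\end{itemize}

Section 2 contains the linearization, Section 3 the nonlinear estimates, and Section 4 the coercivity and the linear decay. Theorem \ref{main} is proved in Section 5 and Theorem \ref{counter} in Section 6.

\section{Linearization}
\subsection{Linearization of the Shakhov operator}
The integrals of $|v|^2m$, $|v|^4m$ and $|v|^6m$ are $3$, $15$ and $105$. Together with parity, this shows that the eight functions
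\begin{align}\label{basis}
\sqrt m,\qquad v_i\sqrt m,\qquad\frac{|v|^2-3}{\sqrt6}\sqrt m,\qquad\frac{v_i(|v|^2-5)}{\sqrt{10}}\sqrt m\qquad(i=1,2,3)
\end{align}
are orthonormal in $L^2_v$.

\begin{definition}
Let $P_c$ and $P_{nc}$ be the orthogonal projections of $L^2_v$ onto the spans of the first five and of the last three functions in \eqref{basis}. Set
\[
P_{Pr}=P_c+(1-Pr)P_{nc},\qquad L=P_{Pr}-I,\qquad
\cN=\begin{cases}\{0\}&\text{if }Pr>0,\\ \operatorname{Ran}P_{nc}&\text{if }Pr=0.\end{cases}
\]
Let $P$ be the orthogonal projection of $L^2_v$ onto the space $V$ of functions $p(v)\sqrt m$, where $p$ is a polynomial of degree at most three.
\end{definition}

\begin{proposition}\label{structure}
There is $r>0$ such that, for $F=m+\sqrt mf$ with $|f|_v\leq r$,
\[
\frac{\nu\,(\cS_{Pr}(F)-F)}{\sqrt m}=Lf+\Gamma(f),\qquad\Gamma(f)=\Phi(Pf)-\mu(Pf)f.
\]
Here $\mu$ and $\Phi$ are smooth on the closed ball of radius $r$ in $V$, with values in $\R$ and in the Schwartz space of $\R^3$ respectively. They satisfy
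\begin{enumerate}
\item $D\Phi(0)=0$;
\item $\Phi(n)=0$ and $\mu(n)=0$ for $n\in\cN$;
\item $P_c\Gamma(f)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The fields $\rho,U,T,q$ are rational functions of $z=Pf$, equal to $1,0,1,0$ at $z=0$. Choose $r$ so that $|\rho-1|+|U|+|T-1|\leq1/2$ for $|z|_v\leq r$. Put
\[
S(z)=\frac{\cS_{Pr}(F)-m}{\sqrt m},\qquad\mu(z)=\nu-1,\qquad\Phi(z)=\nu S(z)-P_{Pr}z.
\]
This gives the decomposition. Since $T\leq3/2$, every derivative of $S$ in $(z,v)$ is bounded by a polynomial in $|v|$ times $e^{|v|^2/4-|v-U|^2/3}+\sqrt m$, and hence by $Ce^{-|v|^2/20}$. This gives the smoothness.

(1) Up to errors $O(|z|_v^2)$, we have $q=\int Fv|v|^2dv-5U$, and so
\[
(\rho-1,\,U,\,T-1,\,q)=\int_{\R^3}\Big(1,\,v,\,\frac{|v|^2-3}3,\,v(|v|^2-5)\Big)f\sqrt m\,dv.
\]
To the same order, \eqref{operator} gives
\[
S(z)=\Big(\rho-1+U\cdot v+(T-1)\frac{|v|^2-3}2+(1-Pr)\frac{q\cdot v(|v|^2-5)}{10}\Big)\sqrt m=P_{Pr}z.
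\]

(2) The case $n=0$ is clear. Let $Pr=0$ and $f=n=\frac1{10}a\cdot v(|v|^2-5)\sqrt m$. The orthonormality of \eqref{basis} gives $(\rho,U,T,q)=(1,0,1,a)$ exactly. Hence $\nu=1$ and $S(n)=n=P_{Pr}n$.

(3) In the variable $\xi=(v-U)/\sqrt T$,
\begin{align}\label{xi}
\cS_{Pr}(F)\,dv=\Big(\rho+(1-Pr)\frac{q\cdot\xi(|\xi|^2-5)}{10\,T^{3/2}}\Big)m(\xi)\,d\xi.
\end{align}
By the orthogonality of \eqref{basis}, the second term carries no mass, momentum or energy. So $\cS_{Pr}(F)-F$ is orthogonal to $1,v,|v|^2$. Since $P_cL=0$, the claim follows.
\end{proof}

\subsection{Linearized Shakhov model}
As long as $|f|_v\leq r$, equation \eqref{Shakhov} reads
\begin{align}\label{perturb}
\partial_tf=(A+L)f+\Gamma(f),\qquad A=-v\cdot\nabla_x.
\end{align}
The small elements of $\cN$ are steady states, by Proposition \ref{structure} (2). Since $-L=Pr\,P_{nc}+(I-P_c-P_{nc})$, the dissipation is
\[
\cD(u):=-\langle Lu,u\rangle=Pr\|P_{nc}u\|^2+\|(I-P_c-P_{nc})u\|^2.
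\]
In particular, for every $Pr\geq0$,
\begin{align}\label{dissipation}
\|u\|^2\leq\|Pu\|^2+\cD(u),\qquad\|Lu\|^2\leq(1+Pr)\cD(u).
\end{align}

\section{Estimate for the nonlinear term}
Let $\delta>0$; its value will be fixed in Proposition \ref{decay}.

\begin{definition}
For $\sigma\in\{0,N\}$, let $X_\sigma$ be the Banach space of functions $f=n(v)+g(x,v,t)$ such that $n\in\cN$ and
\[
[f]_\sigma=\|n\|+\operatorname*{ess\,sup}_{t>0}e^{\delta t}\|g(t)\|_\sigma<\infty.
\]
The element $n$ is determined by $f$, and we denote it by $f_\infty$.
\end{definition}

\begin{proposition}\label{nonlinear}
If $[f]_N,[\bar f]_N\leq R$ and $R$ is small enough, then $|f|_v\leq r/2$ everywhere, $\Gamma(f)_\infty=0$, and
\[
[\Gamma(f)]_N\leq CR^2,\qquad[\Gamma(f)-\Gamma(\bar f)]_0\leq CR\,[f-\bar f]_0.
\]
\end{proposition}

\begin{proof}
Write $f=n+g$ and $z=Pf=n+Pg$. The embedding $H^2(\T^3;L^2_v)\subset C(\T^3;L^2_v)$ gives
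\begin{align}\label{sobolev}
\sup_x|\partial^\alpha_\beta g|_v\leq CRe^{-\delta t}\qquad\text{for }|\alpha|+|\beta|\leq N-2.
\end{align}
Thus $|n|_v+|g|_v\leq CR\leq r/2$. By Proposition \ref{structure} (1), (2) and the mean value theorem,
\[
|D\partial_\beta\Phi(z)|_v\leq CR,\qquad|\partial_\beta\Phi(z)|_v\leq CR|g|_v,\qquad|\mu(z)|\leq C|g|_v.
\]
Also $\partial^\alpha z=P\partial^\alpha g$ for $\alpha\neq0$. For $|\alpha|+|\beta|\leq N$, the chain and product rules therefore bound $|\partial^\alpha_\beta\Gamma(f)|_v$ by $CR|\partial^\alpha g|_v$ plus finitely many terms
\[
C\prod_{i=1}^p|\partial^{\alpha^i}_{\beta^i}g_i|_v,\qquad p\geq2,\quad g_1=g,\quad g_i\in\{f,g\},\quad\sum_i(|\alpha^i|+|\beta^i|)\leq N.
\]
Since $2(N-1)>N$, at most one factor has order above $N-2$. We estimate a factor of highest order in $L^2_x$ and the others by \eqref{sobolev}. The first factor supplies the decay, and we obtain $\|\Gamma(f)(t)\|_N\leq CR^2e^{-\delta t}$.

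As a map from the ball of radius $r$ in $L^2_v$ to $L^2_v$, the function $\Gamma$ has bounded second derivative, and $D\Gamma(0)=0$. Since $\Gamma(n)=0$,
\[
\Gamma(f)=\int_0^1D\Gamma(n+\theta g)\,g\,d\theta.
\]
Subtracting the same formula for $\bar f=\bar n+\bar g$, we get
\[
|\Gamma(f)-\Gamma(\bar f)|_v\leq CR|g-\bar g|_v+C|n-\bar n|_v|g|_v.
\]
The $L^2_x$ norm of the right-hand side is at most $CRe^{-\delta t}[f-\bar f]_0$.
\end{proof}

\section{Coercivity estimate for $Pr\geq0$}
The free flow $W(t)u=u(x-tv,v)$ is a unitary group on $L^2$. Its generator is $A$, with domain $\operatorname{Dom}A=\{u\in L^2:v\cdot\nabla_xu\in L^2\}$. The operators $W(t)$, $A$ and $L$ all preserve the condition of zero spatial mean.

\subsection{An equivalent inner product}
\begin{lemma}\label{averaging}
There is $C_0>0$ such that
\[
\int_0^\infty\|PW(s)u\|^2ds\leq C_0\|u\|^2\qquad\text{for all }u\in L^2_0.
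\]
\end{lemma}

\begin{proof}
Expand $u=\sum_{k}u_k(v)e^{ik\cdot x}$. Only frequencies $|k|\geq2\pi/\ell$ occur. Let $\phi$ belong to an orthonormal basis of $V$. For fixed $k$, write $v=yk/|k|+v'$ with $v'\perp k$, and set $a(y)=\int u_k\phi\,dv'$. Since $|\phi|\leq Ce^{-|v|^2/5}$, the Cauchy--Schwarz inequality gives $|a(y)|^2\leq C\int|u_k|^2dv'$. By Plancherel's theorem,
\[
\int_\R\Big|\int_{\R^3}e^{-isk\cdot v}u_k\phi\,dv\Big|^2ds=\int_\R\Big|\int_\R e^{-is|k|y}a(y)\,dy\Big|^2ds=\frac{2\pi}{|k|}\int_\R|a|^2dy\leq C|u_k|_v^2.
\]
Now sum over $\phi$ and $k$.
\end{proof}

For $u,u'\in L^2_0$ and $\kappa>0$, define
\[
B(u,u')=\int_0^\infty\langle PW(s)u,PW(s)u'\rangle\,ds,\qquad\langle u,u'\rangle_*=\langle u,u'\rangle+2\kappa B(u,u').
\]
The form $B$ is non-negative, and $|B(u,u')|\leq C_0\|u\|\|u'\|$. So $\langle\cdot,\cdot\rangle_*$ is an equivalent inner product on $L^2_0$.

\begin{proposition}\label{coercivity}
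If $\kappa$ is small enough, then
\[
\langle u,(A+L)u\rangle_*\leq-\frac\kappa2\|u\|^2\qquad\text{for all }u\in L^2_0\cap\operatorname{Dom}A.
\]
\end{proposition}

\begin{proof}
Differentiating $B(W(t)u,W(t)u)=\int_t^\infty\|PW(s)u\|^2ds$ at $t=0$ gives $2B(u,Au)=-\|Pu\|^2$. Also $\langle u,Au\rangle=0$. For $\kappa\leq1/2$, Young's inequality and \eqref{dissipation} yield
\begin{align*}
\langle u,(A+L)u\rangle_*&=-\cD(u)-\kappa\|Pu\|^2+2\kappa B(u,Lu)\\
&\leq-\tfrac12\cD(u)-\kappa\|Pu\|^2+2\kappa^2C_0^2(1+Pr)\|u\|^2\\
&\leq-\kappa\big(1-2\kappa C_0^2(1+Pr)\big)\|u\|^2.\qedhere
\end{align*}
\end{proof}

\subsection{Decay of the linear flow}
On each $H^\sigma$, the group $W(t)$ is strongly continuous with norm at most $C(1+|t|)^\sigma$, and $L$ is bounded. A bounded perturbation of a generator again generates a strongly continuous semigroup, related to the original one by Duhamel's formula \cite[Section 3.1]{Pazy}. So $G(t)=e^{t(A+L)}$ is such a semigroup on each $H^\sigma$.

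It commutes with $\partial_x$, preserves $L^2_0$, and acts as $e^{tL}$ on functions of $v$ alone. Hence it preserves $\cH$. Let $\Pi$ be the orthogonal projection of $L^2$ onto $\cN$, regarded as a space of functions independent of $x$. Then $G(t)\Pi=\Pi G(t)=\Pi$.

\begin{proposition}\label{decay}
There is $\delta\in(0,1/2)$ such that, for $0\leq\sigma\leq N$ and $u\in\cH\cap H^\sigma$,
\[
\|(I-\Pi)G(t)u\|_{H^\sigma}\leq Ce^{-2\delta t}\|u\|_{H^\sigma}.
\]
\end{proposition}

\begin{proof}
We may assume $\Pi u=0$. The spatial mean of $u$ is then orthogonal to $\ker L=\operatorname{Ran}P_c\oplus\cN$. It decays exponentially under $e^{tL}$, because $L$ is self-adjoint with spectrum $\{0,-Pr,-1\}$. The rest of $u$ lies in $L^2_0$, where $G(t)$ decays exponentially by Proposition \ref{coercivity}, Gr\"onwall's inequality and density. This proves the case $\sigma=0$ for some $\delta<1/2$.

Apply this case to the $x$-derivatives of $u$. Since $P_{Pr}$ maps $L^2_v$ into the finite-dimensional space $V$ of Schwartz functions, we get $\|P_{Pr}G(t)u\|_{H^\sigma}\leq Ce^{-2\delta t}\|u\|_{H^\sigma}$. The result now follows from
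\[
G(t)u=e^{-t}W(t)u+\int_0^te^{-(t-s)}W(t-s)P_{Pr}G(s)u\,ds,
\]
because $2\delta<1$ and $W$ grows at most polynomially on $H^\sigma$.
\end{proof}

\section{Global existence}
\subsection{The linear problem with a source}
\begin{lemma}\label{source}
Let $u_0\in\cH$, and let $h\in X_0$ take values in $\cH$, with $h_\infty=0$. Set
\[
u(t)=G(t)u_0+\int_0^tG(t-s)h(s)\,ds.
\]
\begin{enumerate}
\item We have $u(t)\in\cH$, $u_\infty=\Pi u_0+\int_0^\infty\Pi h\,ds$, and $[u]_0\leq C(\|u_0\|+[h]_0)$.
\item Let also $h\in X_N$. Define $u^{(0)}=u_0$ and $u^{(j+1)}=(A+L)u^{(j)}+\partial_t^jh(0)$, and suppose that $u^{(j)}\in H^{N-j}$ for $j\leq N$. Then $\partial_t^ju\in C([0,\infty);H^{N-j})$ and $\partial_t^ju(0)=u^{(j)}$ for $j\leq N$, and
\[
[u]_N\leq C\Big(\sum_{j\leq N}\|u^{(j)}\|_{H^{N-j}}+[h]_N\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $u_\infty$ as stated,
\begin{align}\label{split}
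u(t)-u_\infty=(I-\Pi)u(t)-\int_t^\infty\Pi h(s)\,ds.
\end{align}
The last term is bounded by $Ce^{-\delta t}[h]_0$. For the first we use Proposition \ref{decay} and $\int_0^te^{-2\delta(t-s)}e^{-\delta s}ds\leq e^{-\delta t}/\delta$.

(2) For $j<N$, the recursion shows that $u^{(j)}\in\operatorname{Dom}A$, and $\partial_t^jh$ is Lipschitz in $t$ with values in $L^2$. Writing the integral as $\int_0^tG(s)h(t-s)ds$ and differentiating repeatedly, we find
\[
\partial_t^ju(t)=G(t)u^{(j)}+\int_0^tG(t-s)\partial_t^jh(s)\,ds\qquad(j\leq N).
\]
The right-hand side is continuous in $H^{N-j}$. Since $\cH$ is closed, it contains $u^{(j)}=\partial_t^ju(0)$ and $\partial_t^jh(s)$. We apply $\partial_t^j$ to \eqref{split} and argue as in (1), now in $H^{N-j}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\varepsilon=\sqrt{\cE(f_0)}$, so that $\sum_{j\leq N}\|f^{(j)}\|_{H^{N-j}}\leq C\varepsilon$. Let $R=K\varepsilon$, where $K$ is a large constant.\newline

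\noindent$\bullet$ {\bf Step 1.} Existence and decay: Consider
\[
Y=\big\{f\in X_N:\ [f]_N\leq R,\quad\partial_t^jf(0)=f^{(j)}\text{ for }j<N\big\}.
\]
This set is closed in $X_0$. Indeed, the bound passes to the limit by weak-$*$ lower semicontinuity, and the initial values by weak convergence in $H^N(0,1;L^2)$.

To see that $Y$ is non-empty, let $\Lambda=(1-\Delta_{x,v})^{1/2}$, and let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$. Since $|\partial_t^i(t^j\chi(t\lambda))|\leq C\lambda^{i-j}$ for $\lambda\geq1$, the function $\sum_{j<N}\frac{t^j}{j!}\chi(t\Lambda)f^{(j)}$ belongs to $Y$ when $K$ is large.

For $f\in Y$, define
\[
\Psi f(t)=G(t)f_0+\int_0^tG(t-s)\Gamma(f(s))\,ds.
\]
Lemma \ref{source} applies with $h=\Gamma(f)$, by Propositions \ref{structure} (3) and \ref{nonlinear}. For $j<N$, the chain rule expresses $\partial_t^jh(0)$ through $f^{(0)},\dots,f^{(j)}$. So the recursion in the lemma is the one that defines the $f^{(j)}$, and $\partial_t^j\Psi f(0)=f^{(j)}$ for $j\leq N$. Moreover,
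\[
[\Psi f]_N\leq C_1(\varepsilon+R^2),\qquad[\Psi f-\Psi\bar f]_0\leq C_1R\,[f-\bar f]_0,
\]
with $C_1$ independent of $K$. Fix $K\geq2C_1$. Then take $M$ so small that $C_1K\sqrt M\leq1/2$ and Proposition \ref{nonlinear} holds with radius $K\sqrt M$. The map $\Psi$ is now a contraction of $Y$.

Its fixed point $f$ solves \eqref{perturb}, and $\partial_t^jf\in C([0,\infty);H^{N-j})$ by Lemma \ref{source}. Since $N\geq3$, it is a classical solution by Sobolev embedding in $x$. The bound $[f]_N\leq K\varepsilon$ gives (2) and (3), and $f(t)\in\cH$ gives the conservation laws. The limit $f_\infty\in\cN$ satisfies
\begin{align}\label{limit}
f_\infty=\Pi f_0+\int_0^\infty\Pi\Gamma(f)\,dt=\Pi f_0+O(\varepsilon^2).
\end{align}
Since \eqref{moments} and \eqref{third} imply $\Pi f_0=0$, this proves the statements on $q_\infty$.\newline

\noindent$\bullet$ {\bf Step 2.} Stability and uniqueness: For two solutions from Step 1, the estimate that gave the contraction reads
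\[
[f-\bar f]_0\leq C\|f_0-\bar f_0\|+\tfrac12[f-\bar f]_0.
\]
This proves (4).

Now let $\tilde f$ be any classical solution that agrees with $f$ on $[0,t_0]$, where $t_0\geq0$. Since $|f|_v\leq r/2$, continuity gives $|\tilde f|_v\leq r$ on a longer interval. There $\tilde f$ also satisfies Duhamel's formula, and $\|\Gamma(f)-\Gamma(\tilde f)\|\leq C\|f-\tilde f\|$. By Gr\"onwall's inequality, $\tilde f=f$ on the longer interval. Hence the two solutions agree for all time.\newline

\noindent$\bullet$ {\bf Step 3.} Non-negativity: We have $|q|\leq C\varepsilon$ and $|\rho-1|+|U|+|T-1|\leq1/2$. So the bracket in \eqref{operator} is at least $1-C|1-Pr|\varepsilon(1+|v|)^3$, which is non-negative in the region \eqref{region} if $c$ is small. Integrating \eqref{Shakhov} along characteristics gives
\begin{align}\label{char}
F(x+tv,v,t)=e^{-\int_0^t\nu}F_0(x,v)+\int_0^te^{-\int_s^t\nu}\,\big(\nu\cS_{Pr}(F)\big)(x+sv,v,s)\,ds,
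\end{align}
where $\int_s^t\nu=\int_s^t\nu(x+s'v,s')ds'$. The velocity is the same throughout this formula, so $F\geq0$ in the same region. This completes the proof.\qed

\begin{remark}
The functions $\nu$ and $\cS_{Pr}(F)$ are $C^1$ in all variables. By \eqref{char}, $F$ is therefore $C^1$ in $(x,v,t)$ whenever $F_0$ is $C^1$, and then \eqref{Shakhov} holds at every point.
\end{remark}

\section{Counterexamples}
In this section we prove Theorem \ref{counter}. We take $f_0=\epsilon u$, where $u\in C_c^\infty(\T^3\times\R^3)\cap L^2_0$ is fixed and $\epsilon>0$ is small. Constants may now depend on $u$. Then $F_0\geq0$, and \eqref{moments} and \eqref{third} hold. By Proposition \ref{structure} and induction, each $f^{(j)}$ is smooth in $x$ and Schwartz in $v$, with every seminorm $O(\epsilon)$. Hence $\cE(f_0)$ is of order $\epsilon^2$, and Theorem \ref{main} applies. We write $\psi(x)=\cos(2\pi x_1/\ell)$ and $e_1=(1,0,0)$.

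\subsection{Loss of non-negativity for $Pr\neq1$}
Since the functions \eqref{basis} are linearly independent, there is $\phi\in C_c^\infty(\R^3)$ with
\[
P_c\phi=0,\qquad(1-Pr)\int_{\R^3}\phi\,v|v|^2\sqrt m\,dv=-10e_1.
\]
Take $u=\psi\phi$. At $t=0$ we have $(\rho,U,T)=(1,0,1)$ for all $x$, and $(1-Pr)q=-10\epsilon\psi e_1$. Thus
\[
\cS_{Pr}(F_0)(0,v)=m(v)\big[1-\epsilon v_1(|v|^2-5)\big].
\]
This is negative at $v=2\epsilon^{-1/3}e_1$ for small $\epsilon$. In particular, the region \eqref{region} is optimal for $\cS_{Pr}(F)$ up to the value of $c$.

Next fix $\epsilon$, set $v=\lambda e_1$ and $t=2/(\epsilon\lambda^3)$, and let $\lambda\to\infty$. The fields are $C^1$ in $(x,t)$. Uniformly at the points $(sv,s)$ with $0\leq s\leq t$, we therefore have
\[
|\rho-1|+|U|+|T-1|=O(\lambda^{-3}),\qquad(1-Pr)q=-10\epsilon e_1+O(\lambda^{-2}).
\]
At these points, $\nu\to1$, $\cM(F)/m\to1$, and $\cS_{Pr}(F)/m=-\epsilon\lambda^3(1+o(1))$. Also $F_0(0,v)=m(v)$ for large $\lambda$. So \eqref{char} gives
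\[
\frac{F(tv,v,t)}{m(v)}=1-t\epsilon\lambda^3+o(1)\longrightarrow-1.
\]
Since $F$ and $\cS_{Pr}(F)$ are continuous, Theorem \ref{counter} (1) follows.\qed

\subsection{A non-Maxwellian limit for $Pr=0$}
By \eqref{xi}, $\cS_0(F)$ has the same $\rho,U,T,q$ as $F$, and its stress tensor is $TI$. Expanding in powers of $v-U$, we get
\[
\int_{\R^3}(\cS_0(F)-F)\,v(|v|^2-5)\,dv=-2\rho(\Theta-TI)U.
\]
Take the inner product of \eqref{limit} with $v(|v|^2-5)\sqrt m$. Since $\Pi f_0=0$ and $P_{nc}L=0$, this gives
\begin{align}\label{drift}
\ell^3q_\infty=-2\int_0^\infty\!\!\int_{\T^3}\nu\rho\,(\Theta-TI)U\,dxdt.
\end{align}
The integrand involves only moments of order at most two, and these vanish for $\sqrt mf_\infty$. With $g=f-f_\infty$, it therefore equals $b(g)+O(|g|_v^3)$, where
\[
b(g)=\left(\int_{\R^3}\Big(v\otimes v-\frac{|v|^2}3I\Big)g\sqrt m\,dv\right)\left(\int_{\R^3}vg\sqrt m\,dv\right)\in\R^3.
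\]
Lemma \ref{source} (1), applied with zero datum and $h=\Gamma(f)$, gives $\|g(t)-\epsilon G(t)u\|\leq C\epsilon^2e^{-\delta t}$. Inserting this and \eqref{sobolev} in \eqref{drift}, we obtain
\[
\ell^3q_\infty=-2\epsilon^2Q(u)+O(\epsilon^3),\qquad Q(u)=\int_0^\infty\!\!\int_{\T^3}b(G(s)u)\,dxds.
\]

By Proposition \ref{decay}, $Q$ is continuous on $L^2_0$. Suppose that it vanishes identically. Differentiating $Q(G(t)u)=\int_t^\infty\int b(G(s)u)\,dxds$ at $t=0$ then gives $\int b(u)\,dx=0$ for all $u\in L^2_0$. This is false for $u=\psi(x)(v_2+v_1v_2)\sqrt m$, for which $b(u)=\psi^2e_1$.

By density, there is $u\in C_c^\infty\cap L^2_0$ with $Q(u)\neq0$. For this $u$ we have $q_\infty\neq0$ for all small $\epsilon>0$. Then $\|f(t)\|\to\|f_\infty\|>0$, and $\cE(f)(t)\geq\int_0^t\|f\|^2ds\to\infty$. This proves Theorem \ref{counter} (2).\qed

\end{document}
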